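\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the generic vanishing of Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a complex vector space of dimension $n$. Aprodu, Farkas, Raicu and Suciu conjectured that the Koszul module of a general subspace $K\subseteq\bigwedge^2V$ vanishes in degree $n-4$ when $\dim K=2n-2$, the smallest value allowed by a dimension count. We prove this vanishing for all $n\geq5$ when $\dim K\geq 2n$, which determines the threshold up to an additive error of two. An explicit example is the span of the tangent lines to an elliptic normal curve. The proof specializes tensors to the small diagonal of a power of the curve, and it applies to curves of every positive genus. The dimensions $2n-2$ and $2n-1$ remain undecided in general.
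\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Skew-symmetric bilinear maps are common in geometry and topology. Examples are the cup product on the first cohomology of a group, the determinant of two sections of a rank two bundle, and the Wronskian of two functions. To each such map one attaches a graded module, its \emph{Koszul module} \cite{PS2}. The degree in which this module vanishes bounds the Chen ranks of groups \cite{AFPRW1} and governs the syzygies of general canonical curves \cite{AFPRW2}. See \cite{F} for a survey.

Let $V$ be a vector space of dimension $n$ over $\C$ and let $K\subseteq\bw^2V$ be a subspace of dimension $m$. The degree $q$ part $W_q(V,K)$ of the Koszul module is the middle homology of the complex
\begin{equation}\label{eq:complex}
K\otimes\Sym^qV\xrightarrow{\ \delta_2\ }V\otimes\Sym^{q+1}V\xrightarrow{\ \delta_1\ }\Sym^{q+2}V,
\end{equation}
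where $\delta_2((a\wedge b)\otimes f)=b\otimes af-a\otimes bf$ and $\delta_1$ is the multiplication. The module is generated in degree zero over $\Sym V$, so once it vanishes, it vanishes in all higher degrees. Since $\delta_1$ is surjective, we have
\begin{equation}\label{eq:count}
\dim\ker\delta_1=(q+1)\binom{n+q}{q+2}=\frac{(n-1)(n+q)}{q+2}\cdot\dim\Sym^qV.
\end{equation}
Hence $W_q(V,K)$ can vanish only if $m\geq(n-1)(n+q)/(q+2)$. The basic problem is to decide how close this necessary condition is to being sufficient for a general $K$.

For $q=n-3$ the condition reads $m\geq2n-3$. Aprodu, Farkas, Papadima, Raicu and Weyman proved that it is sufficient \cite{AFPRW1}. Their vanishing theorem, recalled below as Theorem~\ref{th:AFPRW}, is the basis of their proof of Green's conjecture for general curves \cite{AFPRW2}. For $q=n-4$ the condition reads $m\geq2n-2$, and Aprodu, Farkas, Raicu and Suciu proposed the following statement, which they compare with the Prym--Green conjecture.

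\begin{conjecture}[{\cite[Conjecture 1.7]{AFRS}}]\label{conj}
If $n\geq6$ and $K\subseteq\bw^2V$ is a general subspace of dimension $2n-2$, then $W_{n-4}(V,K)=0$.
\end{conjecture}

They verified it by computer for $n=6,7,8,10$. They also proved that the same statement is false for $n=5$, and their experiments strongly suggest that it fails for $n=9$. So the dimension count is not always the true threshold. For $n\geq5$, let $\mu(n)$ be the least $m$ such that $W_{n-4}(V,K)=0$ for a general $K$ of dimension $m$. We know of no earlier result that bounds $\mu(n)-(2n-2)$ independently of $n$. Our main result bounds it by two.

\begin{theorem}\label{th:mainintro}
Let $n\geq5$. If $K\subseteq\bw^2V$ is a general subspace of dimension $m\geq2n$, then $W_q(V,K)=0$ for all $q\geq n-4$. Consequently
\[
2n-2\leq\mu(n)\leq2n.
\]
\end{theorem}

\noindent
This falls two dimensions short of Conjecture~\ref{conj}, which we do not prove. A slightly stronger form of the theorem is given in Section~\ref{sec:general} (Theorem~\ref{th:main}).

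By semicontinuity it is enough to find one suitable $K$, and we take it from a curve. Let $L$ be a line bundle on a smooth connected projective curve $C$, and let $U\subseteq H^0(C,L)$ be a subspace of dimension $n$. The kernel of the Gaussian map
\[
w\colon\bw^2U\longrightarrow H^0(C,L^{2}\otimes\omega_C),\qquad f\wedge h\longmapsto f\,dh-h\,df,
\]
is the annihilator of a subspace $K(U)\subseteq\bw^2U^\vee$. Put $W_q(U)=W_q(U^\vee,K(U))$. Gaussian Koszul modules of this kind were introduced in \cite{AFRW}, and they vanish in degree $n-3$ by Theorem~\ref{th:AFPRW}. In positive genus we gain one degree.

\begin{theorem}\label{th:curveintro}
Suppose that $C$ has genus at least one, that $n\geq4$, and that all ramification points of $U$ are simple. Then $W_{n-4}(U)=0$.
\end{theorem}

\noindent
This is Theorem~\ref{th:curve} in Section~\ref{sec:curves}. The complete series of degree $n$ on an elliptic curve satisfies the hypotheses and has $\dim K(U)\leq2n$, so Theorem~\ref{th:mainintro} follows.

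The proof is a specialization argument in the spirit of the Horace method of Hirschowitz \cite{H} and Alexander--Hirschowitz \cite{AH}. In that method one restricts a section to a subvariety and passes to the next infinitesimal layer whenever the trace vanishes. For us the section lives on $C^{n-2}$ and the subvariety is the small diagonal. The first nonzero layer gives a polynomial of degree at most $n-1$ in each variable, and its coefficients are sections of a line bundle on $C$. A coefficient that involves the exponent $n-1$ must vanish at every ramification point, and there are too many such points for it to be nonzero. This lowers the dimension of the problem from $n$ to $n-1$ without changing the degree $n-4=(n-1)-3$. Theorem~\ref{th:AFPRW} then applies.

Section~\ref{sec:special} contains the local part of this argument and Section~\ref{sec:curves} the global part. Section~\ref{sec:general} treats general subspaces and Chen ranks. Section~\ref{sec:remaining} lists what is now known in degree $n-4$.

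\section{Specialization techniques}
\label{sec:special}

In this section $D\subseteq\C$ is an open disc, $U$ is an $n$-dimensional space of holomorphic functions on $D$, and $V=U^\vee$. For $z\in D$, define $\varepsilon_z,\varepsilon'_z\in V$ by $\varepsilon_z(f)=f(z)$ and $\varepsilon'_z(f)=f'(z)$. Put
\[
K(U)=\langle\,\varepsilon_z\wedge\varepsilon'_z \mid z\in D\,\rangle\subseteq\bw^2V,\qquad W_q(U)=W_q(V,K(U)).
\]
The annihilator $K(U)^\perp\subseteq\bw^2U$ is the kernel of the map $w\colon f\wedge h\mapsto fh'-f'h$. In particular, $\dim K(U)$ is the rank of $w$. We write $P_n$ for the space of polynomials in one variable of degree at most $n-1$, and we regard elements of $U^{\otimes r}$ as holomorphic functions on $D^r$.

\begin{definition}\label{def:admissible}
Let $r\geq2$. A holomorphic function $F(z_1,\dots,z_r)$ is \emph{admissible} if it is symmetric in $z_2,\dots,z_r$ and
\begin{equation}\label{eq:admissible}
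\frac{\partial F}{\partial z_1}=\frac{\partial F}{\partial z_2}\quad\text{on the hyperplane } z_1=z_2.
\end{equation}
It is \emph{normalized} if its average over all permutations of $z_1,\dots,z_r$ is zero.
\end{definition}

Condition \eqref{eq:admissible} is the simplest case of the quasi-invariance of Chalykh and Veselov \cite{CV}. It enters here as the dual description of the Koszul module.

\begin{lemma}\label{lem:dual}
For $r\geq2$, the space $W_{r-2}(U)^\vee$ is isomorphic to the space of normalized admissible functions in $U^{\otimes r}$.
\end{lemma}

\begin{proof}
We dualize \eqref{eq:complex} with $q=r-2$. The dual of $V\otimes\Sym^{r-1}V$ consists of the $F\in U^{\otimes r}$ that are symmetric in $z_2,\dots,z_r$. The image of $\delta_1^\vee$ consists of the fully symmetric ones. The vectors $\varepsilon_z$ span $V$, so $K(U)\otimes\Sym^{r-2}V$ is spanned by the elements $(\varepsilon_z\wedge\varepsilon'_z)\otimes\varepsilon_{z_3}\cdots\varepsilon_{z_r}$. On such an element, $\delta_2^\vee F$ takes the value
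\[
\left(\frac{\partial F}{\partial z_1}-\frac{\partial F}{\partial z_2}\right)(z,z,z_3,\dots,z_r).
\]
Hence $W_{r-2}(U)^\vee$ is the space of admissible functions modulo the symmetric ones. Each class has exactly one normalized representative, obtained by subtracting the average.
\end{proof}

We will use the following vanishing theorem.

\begin{theorem}[{\cite[Theorem 3.1]{AFPRW1}}]\label{th:AFPRW}
Let $\dim V=n\geq3$ and let $K\subseteq\bw^2V$. If $K^\perp\subseteq\bw^2V^\vee$ contains no nonzero element of the form $f\wedge h$, then $W_q(V,K)=0$ for all $q\geq n-3$.
\end{theorem}

Two linearly independent holomorphic functions on $D$ have a nonzero Wronskian, so the theorem applies to every $K(U)$. The case of polynomials, which is the one used in \cite{AFPRW2}, can be restated as follows.

\begin{corollary}\label{cor:rational}
Let $r\geq2$. A normalized admissible polynomial in $r$ variables that has degree at most $r$ in each variable is zero.
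\end{corollary}

\begin{proof}
The space $P_{r+1}$ has dimension $r+1$, so $W_{r-2}(P_{r+1})=0$ by Theorem~\ref{th:AFPRW}. Now apply Lemma~\ref{lem:dual}.
\end{proof}

\begin{example}\label{ex:rational}
The degree bound in Corollary~\ref{cor:rational} cannot be raised. Consider
\[
F(z_1,\dots,z_r)=\int_0^{z_1}(t-z_1)\cdots(t-z_r)\,dt,
\]
an integral of a kind familiar from the theory of quasi-invariants \cite{FV}. The integrand is symmetric in the $z_i$ and vanishes at $t=z_1$, so $F$ is admissible. It has degree $r+1$ in $z_1$ and degree one in the other variables, so it is not symmetric. Taking $r=n-2$, we find that $W_{n-4}(P_n)\neq0$. Thus it will not be enough to specialize $U$ to $P_n$. We must reach $P_{n-1}$.
\end{example}

We now describe the specialization. For $u\in D$, let $A(u)$ be the set of vanishing orders at $u$ of the nonzero elements of $U$. It has $n$ elements. It equals $\{0,1,\dots,n-1\}$ except on a discrete set, namely the zeros of the Wronskian determinant of a basis of $U$.

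\begin{definition}\label{def:leading}
Let $F\in U^{\otimes r}$ be nonzero, and expand it along the small diagonal:
\begin{equation}\label{eq:taylor}
F(u+t_1,\dots,u+t_r)=\sum_{\alpha}c_\alpha(u)\,t^\alpha .
\end{equation}
The \emph{order} of $F$ is the least $e=|\alpha|$ for which some function $c_\alpha$ is not identically zero. The \emph{leading form} of $F$ at $u$ is the homogeneous polynomial
\[
F_u(t_1,\dots,t_r)=\sum_{|\alpha|=e}c_\alpha(u)\,t^\alpha .
\]
It is nonzero for all $u$ outside a discrete set.
\end{definition}

\begin{lemma}\label{lem:leading}
Let $F\in U^{\otimes r}$ be nonzero of order $e$, and let $u\in D$.
\begin{itemize}
\item[(i)] If $F$ is admissible and normalized, then so is $F_u$.
\item[(ii)] If $|\alpha|=e$ and $\alpha_i\notin A(u)$ for some $i$, then $c_\alpha(u)=0$.
\item[(iii)] The form $F_u$ has degree at most $n-1$ in each variable, and $2e\leq r(n-1)$.
\end{itemize}
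\end{lemma}

\begin{proof}
(i) Permuting the $z_i$ amounts to permuting the $t_i$, and \eqref{eq:admissible} becomes the same condition in $t_1,t_2$. Each condition of Definition~\ref{def:admissible} therefore holds separately for each homogeneous part of \eqref{eq:taylor}.

\smallskip\noindent
(ii) Choose a basis $\{f_a\mid a\in A(u)\}$ of $U$ with $f_a(u+t)=t^a+O(t^{a+1})$, and write
\[
F=\sum_{\beta\in A(u)^r}b_\beta\,f_{\beta_1}(z_1)\cdots f_{\beta_r}(z_r).
\]
Let $e'$ be the least $|\beta|$ with $b_\beta\neq0$. The lowest nonzero homogeneous part of \eqref{eq:taylor} at this point $u$ is $\sum_{|\beta|=e'}b_\beta t^\beta$, so $e'\geq e$. If $e'>e$, then $F_u=0$. If $e'=e$, then $F_u$ is this sum, all of whose exponents lie in $A(u)$.

\smallskip\noindent
(iii) If $|\alpha|=e$ and some $\alpha_i\geq n$, then $c_\alpha$ vanishes outside a discrete set by (ii), and hence identically. So $F_u\in P_n^{\otimes r}$.

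For the inequality we may assume that $e\geq1$. The left side of \eqref{eq:taylor} is annihilated by $\partial/\partial u-\sum_i\partial/\partial t_i$. Its part of degree $e-1$ in $t$ is identically zero, so comparing terms of that degree gives
\[
\sum_{i=1}^r\frac{\partial F_u}{\partial t_i}=0.
\]
The space $P_n$ is an $\mathfrak{sl}_2$-module in which $d/dt$ is the lowering operator and $t^a$ has weight $2a-(n-1)$. For general $u$, the form $F_u$ is thus a nonzero vector of weight $2e-r(n-1)$ in $P_n^{\otimes r}$ that is killed by the lowering operator. In a finite-dimensional module, the weight of such a vector is at most zero.
\end{proof}

\section{Gaussian modules of curves}
\label{sec:curves}

Let $C$ be a smooth connected projective curve of genus $g$, let $L$ be a line bundle of degree $d$, and let $U\subseteq H^0(C,L)$ have dimension $n\geq4$. In particular $d>0$. A coordinate disc in $C$, together with a trivialization of $L$ over it, identifies $U$ with a space of holomorphic functions. A section vanishes on the disc only if it vanishes on $C$. Hence the space $K(U)$ of Section~\ref{sec:special} agrees with the one in the introduction, whichever disc is chosen.

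Let $a_0(p)<\dots<a_{n-1}(p)$ be the vanishing orders of $U$ at $p\in C$. The Wronskian determinant of a basis of $U$ is a nonzero section of $L^n\otimes\omega_C^{n(n-1)/2}$ that vanishes to order $\sum_i(a_i(p)-i)$ at $p$. This gives the classical Pl\"ucker formula
\begin{equation}\label{eq:plucker}
\sum_{p\in C}\ \sum_{i=0}^{n-1}\bigl(a_i(p)-i\bigr)=nN,\qquad\text{where } N=d+(n-1)(g-1).
\end{equation}
A point $p$ is a \emph{ramification point} if its contribution to this sum is positive. It is \emph{simple} if the contribution is one, that is, if the vanishing orders at $p$ are $0,1,\dots,n-2,n$.

\begin{theorem}\label{th:curve}
If $g\geq1$ and all ramification points of $U$ are simple, then $W_{n-4}(U)=0$.
\end{theorem}

\begin{proof}
Put $r=n-2$ and suppose that $W_{r-2}(U)\neq0$. By Lemma~\ref{lem:dual} there is a nonzero normalized admissible element
\[
F\in U^{\otimes r}\subseteq H^0(C^r,L\boxtimes\cdots\boxtimes L).
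\]

\smallskip\noindent
{\sc Step 1.} \emph{The leading coefficients of $F$ are sections of a line bundle of degree at most $rN$.}

Let $e$ be the least multiplicity of $F$ at a point $(p,\dots,p)$. The multiplicity equals $e$ for all but finitely many $p$, so $e$ is the order of $F$ on every coordinate disc. If $\mathfrak m$ is the maximal ideal of $(p,\dots,p)$, then $\mathfrak m/\mathfrak m^2=(\omega_C|_p)^{\oplus r}$. For every $p\in C$, the section $F$ therefore has a class in
\[
L^r|_p\otimes\mathfrak m^e/\mathfrak m^{e+1}=\bigoplus_{|\alpha|=e}(L^r\otimes\omega_C^e)|_p .
\]
On a coordinate disc, the components of this class are the holomorphic functions $c_\alpha$ of Definition~\ref{def:leading}. So for $|\alpha|=e$ these functions glue to global sections
\[
c_\alpha\in H^0(C,L^r\otimes\omega_C^e).
\]
Since $g\geq1$, Lemma~\ref{lem:leading}~(iii) gives
\[
\deg(L^r\otimes\omega_C^e)=rd+2e(g-1)\leq rd+r(n-1)(g-1)=rN.
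\]

\smallskip\noindent
{\sc Step 2.} \emph{The leading forms of $F$ have degree at most $n-2$ in each variable.}

By Lemma~\ref{lem:leading}~(iii), we only have to show that $c_\alpha=0$ when $|\alpha|=e$ and $\alpha_i=n-1$ for some $i$. All ramification points are simple, so by \eqref{eq:plucker} there are exactly $nN$ of them. At none of them is $n-1$ a vanishing order of $U$. By Lemma~\ref{lem:leading}~(ii), the section $c_\alpha$ vanishes at all these points. As $N>0$ and $n>r$, their number exceeds the degree found in Step~1. Hence $c_\alpha=0$.

\smallskip\noindent
{\sc Step 3.} \emph{Conclusion.}

Choose a point $u$ in a coordinate disc with $F_u\neq0$. By Lemma~\ref{lem:leading}~(i), the form $F_u$ is a normalized admissible polynomial in $r$ variables. By Step~2, its degree in each variable is at most $n-2=r$. This contradicts Corollary~\ref{cor:rational}.
\end{proof}

\begin{remark}
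The assumption $g\geq1$ cannot be dropped. The complete series $P_n$ on $\PP^1$ has no ramification points, and $W_{n-4}(P_n)\neq0$ by Example~\ref{ex:rational}.
\end{remark}

\begin{corollary}\label{cor:elliptic}
Let $L$ be a line bundle of degree $n\geq4$ on an elliptic curve $E$, and let $U=H^0(E,L)$. Then $\dim U=n$, $\dim K(U)\leq2n$, and $W_{n-4}(U)=0$.
\end{corollary}

\begin{proof}
By Riemann--Roch, $h^0(L(-kp))=n-k$ for every $p\in E$ and $0\leq k\leq n-1$. No nonzero section of $L$ vanishes to order greater than $n$. So the vanishing orders at $p$ are $0,\dots,n-2$, followed by either $n-1$ or $n$, and Theorem~\ref{th:curve} applies. Finally, $\dim K(U)$ is the rank of the Gaussian map, which is at most $h^0(L^2\otimes\omega_E)=2n$.
\end{proof}

\begin{example}
Let $E$ be the curve $y^2=x^3-1$, with point at infinity $o$, and let $L=\mathcal O_E(no)$. Then $U$ has the basis
\[
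\{x^i\mid 0\leq 2i\leq n\}\cup\{x^jy\mid 3\leq 2j+3\leq n\}.
\]
Let $\partial$ be the derivation with $\partial x=2y$ and $\partial y=3x^2$. The space $K(U)^\perp$ is the kernel of $f\wedge h\mapsto f\,\partial h-h\,\partial f$. For every $n\geq4$, this gives an explicit subspace of dimension at most $2n$, defined over $\mathbb Q$, whose Koszul module vanishes in degree $n-4$.
\end{example}

\section{Koszul modules of general subspaces}
\label{sec:general}

The bivectors $\varepsilon_z\wedge\varepsilon'_z$ that span $K(U)$ in Corollary~\ref{cor:elliptic} represent the tangent lines to the elliptic normal curve in $\PP^{n-1}$. They are decomposable, so we obtain a little more than Theorem~\ref{th:mainintro}.

\begin{theorem}\label{th:main}
Let $\dim V=n\geq5$ and $2n\leq m\leq\binom n2$. Then $W_q(V,K)=0$ for all $q\geq n-4$ in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is a general $m$-dimensional subspace of $\bw^2V$;
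\item[(ii)] $K=\langle a_1\wedge b_1,\dots,a_m\wedge b_m\rangle$ for general $a_i,b_i\in V$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to treat $q=n-4$. If $K$ is spanned by $\kappa_1,\dots,\kappa_m$, then $W_q(V,K)=0$ if and only if the map
\[
(\Sym^qV)^{\oplus m}\longrightarrow\ker\delta_1,\qquad(f_1,\dots,f_m)\longmapsto\sum_i\delta_2(\kappa_i\otimes f_i),
\]
is surjective. This is a Zariski open condition on $(\kappa_1,\dots,\kappa_m)$. Identify $V$ with $H^0(E,L)^\vee$ as in Corollary~\ref{cor:elliptic}. Since $\dim K(U)\leq m$, some $m$ of the bivectors $\varepsilon_z\wedge\varepsilon'_z$ span $K(U)$, and they satisfy the condition. The variety of all $m$-tuples of bivectors is irreducible, and so is the variety of $m$-tuples of decomposable bivectors. Both claims follow.
\end{proof}

The inequality $\mu(n)\geq2n-2$ is a consequence of \eqref{eq:count}, so Theorem~\ref{th:mainintro} is proved. We can now compute the generic dimension in degree $n-4$ for all but two values of $m$. The range $m\leq2n-3$ already follows from \cite{AFPRW1}.

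\begin{corollary}\label{cor:maxrank}
Let $n\geq5$ and let $K\subseteq\bw^2V$ be a general subspace of dimension $m\notin\{2n-2,2n-1\}$. Then
\[
\dim W_{n-4}(V,K)=\max\{0,\,2n-2-m\}\cdot\binom{2n-5}{n-4}.
\]
\end{corollary}

\begin{proof}
For $m\geq2n$ this is Theorem~\ref{th:main}. Let $m\leq2n-3$. By \eqref{eq:count} and semicontinuity, it is enough to find one $K$ for which $\delta_2$ is injective on $K\otimes\Sym^{n-4}V$.

Take $V=P_n^\vee$. The Wronskian of two elements of $P_n$ has degree at most $2n-4$, so $\dim K(P_n)\leq2n-3$. Since $W_{n-3}(P_n)=0$, the count \eqref{eq:count} shows that $\dim K(P_n)=2n-3$ and that $\delta_2$ is injective on $K(P_n)\otimes\Sym^{n-3}V$. A nonzero element of the kernel in degree $n-4$, multiplied by a nonzero element of $V$, would give one in degree $n-3$. Hence any $m$-dimensional subspace of $K(P_n)$ has the required property.
\end{proof}

We close this section with an application to groups. Let $G$ be a finitely generated group and let $V=H_1(G,\C)$. Let $K(G)\subseteq\bw^2V$ be the subspace whose annihilator is the kernel of the cup product $\bw^2H^1(G,\C)\to H^2(G,\C)$. The \emph{Chen rank} $\theta_k(G)$ is the rank of the $k$-th lower central quotient of the metabelian group $G/G''$. One has
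\[
\theta_{q+2}(G)\leq\dim W_q(V,K(G))\qquad\text{for all } q\geq0;
\]
see \cite{PS1} and \cite[\S1.2]{AFRS}. Theorem~\ref{th:main} therefore implies the following.

\begin{corollary}
Let $n\geq5$ and $2n\leq m\leq\binom n2$. There is a dense open subset of the Grassmannian of $m$-dimensional subspaces of $\bw^2\C^n$ with the following property. If $G$ is finitely generated, $b_1(G)=n$, and $K(G)$ lies in this subset, then $\theta_k(G)=0$ for all $k\geq n-2$.
\end{corollary}

\section{The remaining cases}
\label{sec:remaining}

Table~\ref{table} summarizes the behavior of $W_{n-4}(V,K)$ for a general $K$ of dimension $m$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & $n$ & $W_{n-4}(V,K)$ & References\\
\hline
$m\leq2n-3$ & all & nonzero, of the expected dimension & \cite{AFPRW1}\\
\hline
$2n-2$ & $5$ & nonzero & \cite{AFRS}\\
\hline
$2n-2$ & $9$ & nonzero in experiments & \cite{AFRS}\\
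\hline
$2n-2$, $2n-1$ & $6,7,8,10$ & zero & \cite{AFRS}\\
\hline
$2n-2$, $2n-1$ & $n\geq11$ & open & \\
\hline
$m\geq2n$ & all & zero & Theorem~\ref{th:main}\\
\hline
\end{tabular}
\end{center}
\caption{}\label{table}
\end{table}

Our argument uses the whole space $K(U)$. If $K(U)$ is replaced by a proper subspace, then \eqref{eq:admissible} is no longer imposed at a general point of the curve, and Lemma~\ref{lem:leading}~(i) is not available. The elliptic example does give a concrete candidate for the next case.

\begin{question}
Let $U=H^0(E,L)$ be as in Corollary~\ref{cor:elliptic}, with $n\geq5$. Is $W_{n-4}(U^\vee,K)=0$ for a general hyperplane $K\subset K(U)$?
\end{question}

A positive answer would give $\mu(n)\leq2n-1$. In view of the case $n=5$, this would be the best bound of the form $2n+c$ that holds for all $n\geq5$.

\end{document}
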